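\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Law}{\mathrm{Law}}

\title{Cheap talk, mediators, and a continuum of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a finite Bayesian game with $n>3k$ players, cheap talk can replace any trusted mediator, even if coalitions of $k$ players may deviate. We show that with a continuum of types no number of players suffices, and we determine which mediators can be replaced. For $n>3k$, finite action sets, and arbitrary standard Borel type spaces, a mediator has a perfectly private cheap-talk implementation if and only if it is \emph{virtually continuous} in the sense of Vershik, Zatitskiy, and Petrov. If it is not, every implementation has infinite leakage, even with infinitely many rounds and a correlation device. As a consequence, for every $n\ge3$ there is a game with independent types and continuous utilities whose first-best outcome is attained with a mediator, but by no Nash equilibrium of cheap talk. On the other hand, if $n>3k$, every continuous mediator with Polish type and action spaces can be replaced exactly, in a number of rounds that depends only on $n$ and $k$. Finally, if $n>3k$ and actions are finite, every mediator can be replaced up to $\varepsilon$ using finitely many bits, whatever the prior.
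\end{abstract}

\section{Introduction}

Many outcomes of a game are easy to obtain with a \emph{mediator}, who collects the players' types and privately recommends an action to each of them. A basic question in game theory and distributed computing is whether the players can obtain the same outcomes by \emph{cheap talk}, that is, by exchanging messages among themselves. The accepted answer is that they can, provided that there are enough of them. Ben-Or, Goldwasser, and Wigderson \cite{BGW} showed that $n$ agents can compute any finite function with perfect security against $k$ faulty agents if $n>3k$. Forges \cite{Forges} and B\'ar\'any \cite{Barany} showed that four players can replace a mediator in Nash equilibrium, and Gerardi \cite{Gerardi} showed that five can do so in sequential equilibrium. Abraham, Dolev, Gonen, and Halpern \cite{ADGH} handled coalitions of size $k$ when $n>3k$, a bound that cannot be improved \cite{ADH}. Geffner and Halpern \cite{GH} treat sequential equilibrium at the same bound. If the players receive correlated signals before they talk, then even two players essentially suffice \cite{VF}.

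All of these results are about games with finitely many types. But in the standard models of auctions, bargaining, and expert advice, a type is a real number. It is tempting to regard this as a technicality that disappears once messages may be real numbers too. We show that it is not.

Suppose that two candidates have qualities $t_1$ and $t_2$, independent and uniform on $[0,1]$, and that a judge should learn which quality is higher, while nobody learns anything else. This is a version of Yao's millionaires' problem \cite{Yao}. If the qualities are rounded to any finite precision, four players can solve it perfectly. We prove that, without rounding, no number of players can. This remains so if they may exchange real numbers for infinitely many rounds, make public announcements, and use a correlation device, and even if they all follow the protocol. By adding side bets, we obtain a game with continuous utilities in which a mediator achieves an outcome that no Nash equilibrium of cheap talk achieves.

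Our main result identifies the obstruction exactly. Vershik, Zatitskiy, and Petrov \cite{VZP} introduced \emph{virtually continuous} functions to describe when Luzin's theorem holds on a product of large sets. We show that a mediator with finitely many recommendations can be privately implemented if and only if it is virtually continuous. There is no middle ground: either there is an implementation in which the players learn nothing beyond their recommendations, or in every implementation the leakage to some player is infinite.

The positive half rests on a protocol that securely implements every \emph{continuous} mediator, with types and actions ranging over, say, Euclidean spaces. The boundary between the two halves runs through familiar mechanisms. For instance, let two bidders have independent uniform values, and let there be two further players. Telling each bidder $\min(t_1,t_2)$ reveals to the loser only that she lost, and to the winner that she won and the second price. This mediator is continuous, so it can be replaced. The less informative mediator that tells each bidder only whether she won has no private implementation. We complete the picture by showing that \emph{approximate} implementation is always possible. This holds even if the prior is singular, so that rounding the types can change the incentives to lie.

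The closest earlier work is in cryptography. Chor and Kushilevitz \cite{CK} showed that a secret from a countably infinite set cannot be shared using countably many possible shares, although sharing is possible over the reals; see also \cite{DC}. Chor, Ger\'eb-Graus, and Kushilevitz \cite{CGK} studied private computation on countable domains when messages are finite strings. They characterized the privately computable Boolean functions and showed that addition of integers is not privately computable. With real messages, these obstructions vanish: our protocol securely computes \emph{every} function on a countable domain. The obstruction that we find is of a different kind, since it survives arbitrary messages. In game theory, real messages have been used to obtain irrational probabilities in finite games \cite{Gerardi,GH}; see also \cite{Irr}. We know of no earlier general implementation theorem, positive or negative, for a continuum of types and arbitrarily many players.

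Our positive results concern $k$-resilient Nash equilibrium; we do not address sequential rationality off the equilibrium path. Our negative result rules out Nash equilibrium, and hence all of its refinements.

Section~\ref{sec:defs} gives the definitions, and Section~\ref{sec:results} states the results and outlines their proofs. The protocol for continuous mediators is in Section~\ref{sec:cont}, and the characterization is proved in Section~\ref{sec:char}. Section~\ref{sec:game} constructs the game in which the mediator cannot be replaced, and Section~\ref{sec:approx} deals with approximation. The facts about finite secure computation that we use are reviewed in Appendix~\ref{sec:app}.

\section{Mediators with infinite type spaces}\label{sec:defs}

\subsection{$k$-resilient equilibrium}

A \emph{Bayesian game} has players $1,\dots,n$, standard Borel spaces $T=\prod_i T_i$ and $A=\prod_i A_i$ of type and action profiles, a prior $q$ on $T$ with marginals $q_i$, and bounded utilities $u_i:T\times A\to\mathbb{R}$. All functions, kernels, and strategies are Borel. Unless we say otherwise, ``almost every $t$'' refers to $q$. The prior is \emph{nondegenerate} if it has the same null sets as $\lambda=q_1\otimes\cdots\otimes q_n$. This is so if the types are independent or have a positive joint density.

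Throughout, $k\ge1$. The members of a coalition $K$ pool their information and may randomize jointly. Following \cite{ADGH,GH}, a strategy profile is a \emph{$k$-resilient} (resp., \emph{strongly $k$-resilient}) \emph{Nash equilibrium} if no nonempty coalition of at most $k$ players has a deviation that raises the ex ante expected utility of all (resp., some) of its members. For an \emph{$\varepsilon$-equilibrium}, we only exclude gains greater than $\varepsilon$.

A \emph{mediator} is a kernel $\mu$ from $T$ to $A$. In the \emph{mediator game}, each player $i$ reports some $r_i\in T_i$, a profile $a$ is drawn from $\mu(r)$, and player $i$ is told $a_i$ and then acts. We say that $\mu$ is a (\emph{strongly}) \emph{$k$-resilient communication equilibrium} if reporting truthfully and playing $a_i$ is a (strongly) $k$-resilient Nash equilibrium of this game.

\subsection{Cheap-talk games}

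Let $\N=\{0,1,\dots\}$ and $\C=\{0,1\}^{\N}$. We identify $\{0,1\}^I$ with $\C$ for every countably infinite $I$, so one element of $\C$ can encode a real number or countably many elements of $\C$.

\emph{Cheap talk} proceeds for a fixed finite number of synchronous rounds. In each round, every player sends an element of $\C$ to every other player over a private authenticated channel. Player $i$ has coins $\omega_i$, uniform on $\C$ and independent of everything else. Her \emph{view} $V_i$ consists of $\omega_i$ and the messages she receives. Her messages and her final action are functions of her type and her view so far. A profile $\sigma$ \emph{implements} $\mu$ if, for almost every $t$, the resulting action profile has law $\mu(t)$.

Our negative results hold for \emph{extended cheap talk}. Here there may be an infinite sequence of rounds before the players act, messages may also be public, and $\omega=(\omega_1,\dots,\omega_n)$ may have any joint law that is independent of $t$.

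\subsection{Security, privacy, and virtual continuity}

A \emph{system} is a means of communication together with prescribed strategies. The mediator game with truthful strategies is a system, and so is cheap talk with a profile $\sigma$. A strategy of a coalition is \emph{obedient} if it almost surely sends what is prescribed.

\begin{definition}
One system \emph{emulates} another if the following holds for every set $K$ of at most $k$ players, including $K=\emptyset$. For every strategy $\tau_K$ in the first system, there is a strategy $\tau'_K$ in the second that outputs a simulated view, such that
\begin{itemize}
\item[(i)] for every $t$, the joint law of the view of $K$ and the actions of the other players in the first system equals the joint law of the simulated view and those actions in the second; and
\item[(ii)] if $\tau_K$ is obedient, then so is $\tau_K'$.
\end{itemize}
If $\tau_K$ depends on side information, so may $\tau'_K$. A cheap-talk profile \emph{$k$-securely implements} $\mu$ if it emulates the mediator game.
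\end{definition}

This is the usual notion of perfect security. Emulation is transitive. Since a coalition's actions are functions of its types and its view, secure implementation turns (strongly) $k$-resilient communication equilibria into (strongly) $k$-resilient Nash equilibria, for every prior and all utilities. The next two notions refer only to obedient play.

\begin{definition}
Let $\sigma$ implement $\mu$.
\begin{itemize}
\item $\sigma$ is \emph{$k$-private} if for every $K$ with $|K|\le k$ there is a kernel $S_K$ such that, for almost every $t$, the pair $(V_K,a_{-K})$ has the law obtained by drawing $a$ from $\mu(t)$ and then $V_K$ from $S_K(t_K,a_K)$.
\item $\sigma$ has \emph{finite leakage} if for every $i$ there is a kernel $\nu_i$ from $T_i$ to finite measures on views such that $\Law(V_i\mid t)\le\nu_i(t_i)$ for almost every $t$.
\end{itemize}
\end{definition}

By (ii), a $k$-secure implementation is $k$-private. Finite leakage is far weaker than privacy. For instance, it allows each player to learn any bounded number of bits about the other types. The logarithm of the least possible mass of $\nu_i(t_i)$ is the maximal leakage of \cite{IWK}, conditional on $t_i$.

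A \emph{step function} on $T$ is a function that depends only on the cells containing $t_1,\dots,t_n$ in some finite Borel partitions of $T_1,\dots,T_n$. If $A$ is finite, we view the simplex $\Delta(A)$ as a subset of $\mathbb{R}^A$ with the $\ell^1$ norm.

\begin{definition}[cf.\ \cite{VZP}]\label{def:vc}
Let $A$ be finite. A mediator $\mu$ is \emph{virtually continuous} if for every $\varepsilon>0$ there are Borel sets $T_i'\subseteq T_i$ with $q_i(T_i')>1-\varepsilon$ and a step function $f:T\to\mathbb{R}^A$ such that $\|\mu(t)-f(t)\|\le\varepsilon$ for almost every $t\in\prod_iT_i'$.
\end{definition}

For independent types, it is shown in \cite{VZP} that this amounts to agreeing almost everywhere with a function that is continuous for suitable separable metrics on the individual spaces $T_i$. The point is that only sets of types, and not sets of type \emph{profiles}, may be discarded.

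\begin{example}[\cite{VZP}]\label{ex:compare}
Let $t_1,t_2$ be independent and uniform on $[0,1]$, and let all other types be trivial. Suppose that $\mu$ recommends one action profile if $t_1\ge t_2$ and a different one otherwise. Then $\mu$ is not virtually continuous. Indeed, for $\varepsilon=1/4$ the set $T_1'\cap T_2'$ has positive measure. So it has a subset $D$ of positive measure that lies in a single cell of each partition. On $D\times D$ the function $f$ is constant, while $\mu$ takes two values at distance $2$, each with positive probability.
\end{example}

\section{The main results}\label{sec:results}

\begin{theorem}\label{thm:char}
Let $A$ be finite and $n>3k$. For every prior $q$ and mediator $\mu$, the following are equivalent.
\begin{itemize}
\item[(a)] $\mu$ is virtually continuous.
\item[(b)] $\mu$ is implemented by a $k$-private cheap-talk profile.
\item[(c)] $\mu$ is implemented by an extended cheap-talk profile with finite leakage.
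\end{itemize}
If these hold and $q$ is nondegenerate, then the profile in (b) can be chosen to be a (strongly) $k$-resilient Nash equilibrium for all utilities for which $\mu$ is a (strongly) $k$-resilient communication equilibrium. The implication from (c) to (a) holds for every $n$.
\end{theorem}

The profile in (b) is obtained from the next theorem, which involves no prior and allows infinite action sets.

\begin{theorem}\label{thm:cont}
Let $n>3k$, let each $T_i$ be a $\sigma$-compact metric space, and let each $A_i$ be Polish. Every weakly continuous mediator is $k$-securely implemented by a cheap-talk profile whose number of rounds depends only on $n$ and $k$.
\end{theorem}

This covers all mediators on countable type spaces, with arbitrary real probabilities. A probability measure on a Polish space is concentrated on a $\sigma$-compact set, and the types outside that set can imitate a fixed type inside it. So we also get the following.

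\begin{corollary}
If $n>3k$ and the type and action spaces are Polish, then, for every prior, every weakly continuous (strongly) $k$-resilient communication equilibrium is implemented by a (strongly) $k$-resilient Nash equilibrium of cheap talk.
\end{corollary}

A particular game need not require privacy. The next theorem shows that the obstruction in Theorem~\ref{thm:char} nevertheless arises in well-behaved games. Proposition~\ref{prop:bets} gives a more general version.

\begin{theorem}\label{thm:game}
For every $n\ge3$, there is an $n$-player game with independent types in compact metric spaces, at most four actions per player, and continuous utilities, such that
\begin{itemize}
\item[(a)] some mediator attains the largest possible expected sum of utilities and is a $k$-resilient communication equilibrium for every $k$; but
\item[(b)] no Nash equilibrium of extended cheap talk attains this sum.
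\end{itemize}
\end{theorem}

Finally, the obstruction concerns only exact implementation.

\begin{theorem}\label{thm:approx}
Let $A$ be finite, $n>3k$, and $\varepsilon>0$. For every prior $q$ and every (strongly) $k$-resilient communication equilibrium $\mu$, there is a (strongly) $k$-resilient $\varepsilon$-equilibrium of cheap talk that uses a bounded number of bits and implements a mediator $\kappa$ with $\int\|\kappa-\mu\|\,dq\le\varepsilon$.
\end{theorem}

\subsection{Outline of the proofs}

By running countably many finite protocols in parallel, the players can keep infinite strings secret and apply to them any map in which each output bit depends on finitely many input bits. This is not enough for Theorem~\ref{thm:cont}. The natural way to sample an action is to compare a hidden random number with a hidden probability, and that is the millionaires' problem again. Reading digits until the answer is clear does not help, because the stopping time reveals information.

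We get around this in three steps. First, we show that one player can secretly select one of infinitely many hidden strings, without being able to read or alter it. Second, we use selection to toss a hidden coin whose bias is exactly a given continuous function of the types, provided that the bias lies in $[1/4,3/4]$. Third, we never compute the recommendation itself. We send each player an infinite sequence of noisy bits whose law depends only on her recommendation, and she recovers it by the law of large numbers. The noise keeps all the required biases in $[1/4,3/4]$.

For the converse, finite leakage means that the law of a player's view is dominated by a measure that depends only on her own type. Each bit that she sends can then be approximated using finitely many bits of her view, \emph{uniformly in the types of the others}. Induction on the rounds gives virtual continuity. Theorem~\ref{thm:game} follows by offering bets that become profitable if the leakage is large. Theorem~\ref{thm:approx} is proved by a minimax argument.

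\section{Proof of Theorem~\ref{thm:cont}}\label{sec:cont}

\subsection{Computing with hidden strings}

We use an infinite version of the arithmetic black box of Damg{\aa}rd and Nielsen \cite{DN}. A \emph{sealed computer} stores elements of $\C$ and runs a fixed finite list of instructions of the following kinds.
\begin{itemize}
\item \textsf{input}: store a string supplied by a given player.
\item \textsf{random}: store a fresh uniform string.
\item \textsf{apply}: store a given continuous function of the stored strings. By compactness, each new bit depends on a fixed finite set of stored bits.
\item \textsf{open}: reveal a stored string to a given player, or to all players.
\item \textsf{load}: store a given Borel function of the strings opened to all players so far.
\end{itemize}
Players observe nothing except the strings opened to them. A program, with prescribed inputs and actions, is a system.

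\begin{lemma}\label{lem:box}
If $n>3k$, every program is emulated by cheap talk, using at most $R$ rounds per instruction, where $R$ depends only on $n$ and $k$.
\end{lemma}

The proof combines standard tools and is given in Appendix~\ref{sec:app}.

\subsection{Secret selection}

We now add an instruction that is not continuous.
\begin{itemize}
\item \textsf{select}: given stored strings $b_0,b_1,\dots$, a given player $i$ privately names some $s\in\N$, and the computer stores $b_s$. Nobody observes anything. One instruction may contain countably many such requests by $i$, each with its own list of strings and its own index.
\end{itemize}

\begin{lemma}\label{lem:select}
Every program with \textsf{select} is emulated by a program without it that is longer by at most a constant factor.
\end{lemma}

\begin{proof}
We describe how to handle one request. The requests in one instruction are handled in parallel, with independent randomness. The idea is to give $i$ a masked copy of $b_s$, authenticated by random labels as in a garbled circuit, and have her hand it back.
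\begin{enumerate}
\item Store a uniform mask $\rho\in\C$ and uniform labels $L(l,0),L(l,1)\in\C$ for $l\in\N$. For $z\in\C$, write $L(z)=(L(l,z_l))_{l\in\N}$.
\item Player $i$ inputs a string $d$. She is prescribed the indicator of $\{s\}$.
\item Compute and open to $i$ the sequence $(y_j)_{j\in\N}$, where $y_j=(b_j\oplus\rho,\,L(b_j\oplus\rho))$ if $j$ is the first index with $d_j=1$, and $y_j$ is all zeros otherwise.
\item Player $i$ inputs a pair $(z,L')$, which is opened to all. She is prescribed $y_s$.
\item Open all the labels to all, and load a bit that says whether $L'=L(z)$.
\item Store $z\oplus\rho$ if $L'=L(z)$, and $b_0$ otherwise.
\end{enumerate}
Each bit computed in steps 3 and 6 depends on finitely many stored bits, so these are legal instructions. The mask and the labels are never used again.

If $i\notin K$, the result is $b_s$. The coalition sees $z=b_s\oplus\rho$, the labels, and $L(z)$. Here $z$ and the labels are uniform and independent of each other, of $s$, and of all earlier data, so the coalition can generate them itself.

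Suppose that $i\in K$ and $d\neq0$, and let $s$ be the first index with $d_s=1$. The simulating strategy draws the labels and a uniform string $z^*$, which stands for $b_s\oplus\rho$, and uses them to answer in steps 3 and 5. Again this gives the correct joint law. When the coalition chooses $(z,L')$, each label $L(l,1-z^*_l)$ is uniform on $\C$ and independent of all that it has seen. So, with probability $1$, it guesses none of these countably many labels. Thus $L'=L(z)$ implies $z=z^*$, and the result is $b_s$. The simulating strategy names $s$ if $L'=L(z)$, and names $0$ otherwise. If $d=0$, the coalition sees no label before step 5, so the test fails almost surely, and the simulating strategy names $0$.

There are only countably many requests, so almost surely none of the exceptional events occurs. If $i$ is obedient, the prescribed index is named.
\end{proof}

\subsection{Hidden coins with exact biases}

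Call a random $s\in\N$ \emph{geometric} if $\Pr(s\ge j)=2^{-j}$ for all $j$. The next lemma writes a continuous bias as an average of finitely computable biases, in such a way that any one player can do the averaging. Its telescoping series is in the spirit of Bernoulli factories \cite{KO} and randomized debiasing \cite{RG}. Infinitely many values of $s$ are needed even for a constant bias: with finite random sources, only algebraic biases can be produced robustly \cite{KW}.

\begin{lemma}\label{lem:coin}
For every continuous $p:\C^n\to[1/4,3/4]$, there is a function $g:\C^n\times\N^n\to[0,1]$ such that
\begin{itemize}
\item[(a)] for every $s$, the function $g(\cdot,s)$ depends on finitely many bits and has dyadic rational values; and
\item[(b)] for all $x$, $i$, and $s_{-i}$, if $s_i$ is geometric, then $\E\,g(x,s)=p(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
By uniform continuity, for each $j\ge0$ there is a dyadic-valued function $p_j$ of finitely many bits with $\sup|p_j-p|\le 2^{-(n+1)(j+1)-5}$. For $j\ge1$, let
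\[
\phi_j(s)=1-\prod_{i=1}^n\bigl(1-2^j\one[s_i\ge j]\bigr).
\]
Then $\phi_j(s)$ is an integer, it is $0$ if $j>\max_i s_i$, and $|\phi_j(s)|\le2^{jn+1}$. If $s_i$ is geometric, then the $i$th factor has mean $0$, so $\phi_j$ has mean $1$, whatever $s_{-i}$ is. Define
\[
g(x,s)=p_0(x)+\sum_{j\ge1}\phi_j(s)\bigl(p_j(x)-p_{j-1}(x)\bigr).
\]
For each $s$ this is a finite sum, which gives (a). The $j$th term is at most $2^{jn+1}\cdot2^{-(n+1)j-4}=2^{-j-3}$ in absolute value. Hence $|g-p|\le 1/8+1/8$, so $g$ has values in $[0,1]$. The same bound lets us average term by term over $s_i$, and the series then telescopes to $p(x)$.
\end{proof}

\subsection{Constructing the strategy profile}

\paragraph{Encoding the recommendations.}
For each $i$, choose continuous functions $f_{i,l}:A_i\to[0,1]$, $l\in\N$, that separate points; truncated distances to a dense sequence will do. Enumerate the triples $(i,l,h)$, where $i$ is a player and $l,h\in\N$. Given $a\in A$, let $Z=(Z_1,Z_2,\dots)$ be a sequence of independent bits, where the bit belonging to $(i,l,h)$ equals $1$ with probability $\frac14+\frac12f_{i,l}(a_i)$. Let $Z^i$ consist of the bits belonging to triples that start with $i$.

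By the law of large numbers, $Z^i$ almost surely determines all the numbers $f_{i,l}(a_i)$, and hence $a_i$. The decoding map is Borel, because a Borel injection between standard Borel spaces has a Borel image and a Borel inverse \cite{Kechris}.

For $r\in T$ and a finite binary word $w$, let $p_w(r)$ be the probability that the next bit of $Z$ is $1$, given that $Z$ starts with $w$, when $a$ is drawn from $\mu(r)$. It lies in $[1/4,3/4]$. It is the ratio of the integrals of two bounded continuous functions against $\mu(r)$, and the denominator is at least $4^{-|w|}$. So $p_w$ is continuous.

\paragraph{Encoding the types.}
Write $T_i$ as a union of nonempty compact sets $T_{i,0},T_{i,1},\dots$, and fix continuous surjections $\gamma_{i,j}:\C\to T_{i,j}$. Player $i$ encodes $t_i$ as $(c_i,x_i)$, where $c_i$ is the least index with $t_i\in T_{i,c_i}$ and $x_i$ is the lexicographically least preimage of $t_i$ under $\gamma_{i,c_i}$. This encoding is Borel. For $c\in\N^n$ and a word $w$, let $g_{c,w}$ be the function that Lemma~\ref{lem:coin} gives for
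\[
x\mapsto p_w\bigl(\gamma_{1,c_1}(x_1),\dots,\gamma_{n,c_n}(x_n)\bigr).
\]

\paragraph{The program.}
\begin{itemize}
\item[] Phase 1: Each player $i$ inputs $x_i$, and a uniform string is stored.
\item[] Phase 2: For all $c,s\in\N^n$ and all words $w$, compute a bit $B(c,w,s)$ that equals $1$ with probability $g_{c,w}(x,s)$, using a separate finite block of the uniform string for each triple. By Lemma~\ref{lem:coin}(a), this is a single \textsf{apply}.
\item[] Phase 3: Each player $i$ draws independent geometric indices $s_i^w$, one for each word $w$. For $i=1,\dots,n$ in turn, player $i$ makes one \textsf{select} request for each $w$. It keeps, among the remaining bits $B(c,w,s)$, the subarray with $s_i=s_i^w$. The computer now holds $B(c,w):=B(c,w,s^w)$ for all $c$ and $w$.
\item[] Phase 4: For every $c$, compute the string $Z(c)$ defined recursively by
\[
Z(c)_m=B\bigl(c,\;Z(c)_1\cdots Z(c)_{m-1}\bigr).
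\]
Its $m$th bit depends only on the bits $B(c,w)$ with $|w|<m$, so this is a single \textsf{apply}.
\item[] Phase 5: For $i=1,\dots,n$ in turn, player $i$ uses \textsf{select} to fix the $i$th coordinate of $c$ to be $c_i$. Call the remaining string $Z$.
\item[] Phase 6: Open $Z^i$ to player $i$, who decodes $a_i$ and plays it.
\end{itemize}

\begin{proposition}\label{prop:program}
This program emulates the mediator game.
\end{proposition}

\begin{proof}
Fix $K$ and a strategy for $K$. Nothing is opened before Phase 6, so the choices $x_i$, $(s_i^w)_w$, and $c_i$ of the members of $K$ depend only on their initial information and their coins. Let $r_i=\gamma_{i,c_i}(x_i)$ for all $i$. Then $r_i=t_i$ for every obedient player.

Fix a player $j\notin K$. Condition on the types, the information and coins of $K$, and all choices other than $(s_j^w)_w$. This fixes $c$ and $r$. The bit $B(c,w)$ is now a function of $s^w_j$ and of the random blocks reserved for $w$. So these bits are independent as $w$ varies, and $B(c,w)$ has mean $p_w(r)$ by Lemma~\ref{lem:coin}(b). By the recursion in Phase 4, $Z$ has exactly the law obtained by drawing $a$ from $\mu(r)$ and encoding it.

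In the mediator game, the coalition therefore computes its choices and reports $r_K$. On receiving $a_K$, it generates $(Z^i)_{i\in K}$ from $a_K$. Since the other players decode $a_{-K}$ almost surely, the joint law of the coalition's view and their actions is the same in the two systems. An obedient coalition reports $t_K$.
\end{proof}

The program has $O(n)$ instructions. Theorem~\ref{thm:cont} follows from Lemmas~\ref{lem:box} and~\ref{lem:select}, Proposition~\ref{prop:program}, and transitivity.

\section{Proof of Theorem~\ref{thm:char}}\label{sec:char}

That (b) implies (c) is immediate: take $\nu_i(t_i)=\sum_{a_i\in A_i}S_{\{i\}}(t_i,a_i)$, which has mass $|A_i|$.

\subsection{Implementing a virtually continuous mediator}

The following representation is a variant of one in \cite{VZP}.

\begin{lemma}\label{lem:rep}
If $\mu$ is virtually continuous, then there are $\sigma$-compact metric spaces $X_i$, Borel maps $e_i:T_i\to X_i$, and a continuous $\hat\mu:\prod_iX_i\to\Delta(A)$ such that $\mu(t)=\hat\mu(e(t))$ for almost every $t$, and the law of $e_i(t_i)$ has support $X_i$.
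\end{lemma}

\begin{proof}
For $m\ge1$, let $T_i^m$ and $f_m$ be given by Definition~\ref{def:vc} with $\varepsilon=2^{-m}$. By the Borel--Cantelli lemma, for $q_i$-almost every $t_i$ there is a least $c_i\ge1$ such that $t_i\in T_i^m$ for all $m\ge c_i$. Let $e_i(t_i)$ consist of $c_i$ and the sequence of cells that contain $t_i$ in the partitions underlying $f_1,f_2,\dots$. It lies in the product of $\N$ and a compact metrizable space. Let $X_i$ be the support of its law, and modify $e_i$ on a null set so that it maps all of $T_i$ into $X_i$. Then $f_m=F_m\circ e$ almost everywhere, for a locally constant function $F_m$ on $X=\prod_iX_i$.

Let $Y\subseteq X$ be the support of the law of $e(t)$. For $c\in\N^n$, let $Y_c$ be the part of $Y$ with indices $c$; it is open in $Y$. If $m,m'\ge\max_ic_i$, then $\|F_m-F_{m'}\|\le2^{-m}+2^{-m'}$ almost everywhere on $Y_c$, and hence everywhere on $Y_c$. So $F_m$ converges uniformly on each $Y_c$. The limit $\hat\mu$ is continuous on $Y$ and satisfies $\mu=\hat\mu\circ e$ almost everywhere, so its values lie in $\Delta(A)$. Extend it to $X$ by Tietze's theorem, followed by a retraction onto $\Delta(A)$.
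\end{proof}

Let $\sigma$ be the profile in which each player computes $e_i(t_i)$ and runs the protocol of Theorem~\ref{thm:cont} for $\hat\mu$. It implements $\mu$ and is $k$-private, so (a) implies (b).

Now suppose that $q$ is nondegenerate, and fix a coalition $K$. By Theorem~\ref{thm:cont}, any deviation from $\sigma$ has the same effect as a deviation against $\hat\mu$, in which $K$ reports a random $\xi\in X_K$. The point $\xi$ need not encode a type profile, so we approximate it. Call $r\in T_K$ \emph{good} if
\[
\mu(r,t_{-K})=\hat\mu\bigl(e_K(r),e_{-K}(t_{-K})\bigr)\quad\text{for $\lambda_{-K}$-almost every $t_{-K}$.}
\]
Since $\lambda\ll q$, Fubini's theorem shows that $\lambda_K$-almost every $r$ is good. Under $\lambda_K$, the law of $e_K$ has support $X_K$. So there are good profiles $r^1,r^2,\dots$ whose images are dense in $X_K$. Since $q\ll\lambda$, the displayed equality almost surely holds for all of them at once.

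For each $m$, consider the deviation against $\mu$ that reports the first $r^l$ whose image is within $1/m$ of $\xi$, and is otherwise unchanged. By the continuity of $\hat\mu$ and bounded convergence, its payoffs converge to those of the original deviation. So if the original deviation strictly benefits all (resp., some) members of $K$, then so does a deviation against $\mu$. This proves the claim about equilibrium.

\subsection{Finite leakage implies virtual continuity}

Consider an extended cheap-talk profile with any number of players. Every bit that occurs in its execution is a Borel function $h(t,\omega)$. Call such a bit \emph{tame} if for every $\varepsilon>0$ there are sets $T_i'$ with $q_i(T_i')>1-\varepsilon$ and a bit $\tilde h(t,\omega)$ such that
\begin{itemize}
\item $\tilde h$ depends on $t$ only through the cells of finite Borel partitions of $T_1,\dots,T_n$; and
\item $\Pr_\omega[h(t,\omega)\ne\tilde h(t,\omega)]\le\varepsilon$ for almost every $t\in\prod_iT_i'$.
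\end{itemize}
A bit that depends only on $\omega$ is tame. So is a Boolean function of finitely many tame bits, by intersecting the sets and refining the partitions.

\begin{lemma}\label{lem:tame}
Let $W(t,\omega)\in\C$ have tame coordinates, and suppose that $\Law(W\mid t)\le\nu(t_i)$ for almost every $t$, where $\nu$ is a kernel of finite measures. Then $g(t_i,W)$ is tame for every Borel $g:T_i\times\C\to\{0,1\}$.
\end{lemma}

\begin{proof}
Enumerate as $\chi_1,\chi_2,\dots$ the functions $\C\to\{0,1\}$ that depend on finitely many coordinates. Under a finite measure on $\C$, every Borel set can be approximated by clopen sets. So for every $t_i$ there is a least $l=l(t_i)$ with
\[
\nu(t_i)\{z:g(t_i,z)\ne\chi_l(z)\}\le\varepsilon/2,
\]
and $l(\cdot)$ is Borel. By domination, $\Pr_\omega[g(t_i,W)\neq\chi_{l(t_i)}(W)]\le\varepsilon/2$ for almost every $t$.

Choose $M$ with $q_i(l\le M)>1-\varepsilon/2$, and choose $N\ge1$ such that $\chi_1,\dots,\chi_M$ depend only on the first $N$ coordinates. Approximate each of the first $N$ coordinates of $W$ with parameter $\varepsilon/(2N)$, obtaining $\tilde W$. Let $\tilde h=\chi_{\min(l(t_i),M)}(\tilde W)$. This depends on $t$ only through finite partitions. For each player, intersect the $N$ sets used for the coordinates; for player $i$, also intersect with $\{l\le M\}$. The resulting sets have measure greater than $1-\varepsilon$, and almost everywhere on their product the error probability is at most $\varepsilon$.
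\end{proof}

Suppose now that the profile implements $\mu$ with finite leakage. We claim that all message bits are tame, by induction on the round. The view of $i$ before a given round consists of coin bits and bits of earlier messages, which are tame. It is a projection of $V_i$, so its law is dominated by the corresponding image of $\nu_i(t_i)$. Lemma~\ref{lem:tame} therefore applies to every bit that $i$ sends in that round.

It follows that every coordinate of the complete view $V_i$ is tame, even if there are infinitely many rounds. By Lemma~\ref{lem:tame} again, $\one[a_i=\alpha_i]$ is tame for each $\alpha_i\in A_i$, and hence so is $\one[a=\alpha]$ for each $\alpha\in A$. Approximate each of the latter bits with parameter $\varepsilon/|A|$, and take expectations over $\omega$. This gives a step function that is within $\varepsilon$ of $\mu$ almost everywhere on a product of sets of measure greater than $1-\varepsilon$. So (c) implies (a), and Theorem~\ref{thm:char} is proved.

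\section{A mediator that cannot be replaced}\label{sec:game}

In this section, types are independent and $A$ is finite. Let $\mu$ be a mediator with \emph{no rare recommendations}: for some $\delta\in(0,1]$, whatever one player reports while the others are truthful, each of her recommendations has probability either $0$ or at least $\delta$. Let $v:T\times A\to[0,1]$ be such that $\mu(t)$ is concentrated on the maximizers of $v(t,\cdot)$ for every $t$. A constant $v$ always qualifies.

For each $i$, fix \emph{tests} $\psi_{i,1},\psi_{i,2},\dots:T_{-i}\to[0,1]$ with the following property: if two finite measures satisfy $\int\psi_{i,\theta}\,d\alpha\le\int\psi_{i,\theta}\,d\alpha'$ for all $\theta$, then $\alpha\le\alpha'$. The indicators of a countable generating algebra have this property.

In the \emph{betting game}, player $i$ has type $(t_i,\theta_i)$. Here $\theta_i$ is independent of everything else and equals $\theta$ with probability $2^{-\theta}$, for $\theta\ge1$. She chooses $a_i\in A_i$ and $b_i\in\{0,1\}$, where $b_i=1$ means that she bets on her test. Her utility is
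\[
u_i=v(t,a)+\frac{b_i}{\theta_i}\Bigl(\delta\,\psi_{i,\theta_i}(t_{-i})-\int\psi_{i,\theta_i}\,dq_{-i}\Bigr)-2\sum_{j\ne i}b_j.
\]
Let $\mu^*$ be the mediator that ignores the $\theta_i$, draws $a$ from $\mu$, and recommends that nobody bet.

\begin{proposition}\label{prop:bets}
In the betting game, $\mu^*$ is a $k$-resilient communication equilibrium for every $k$. If $\mu^*$ is implemented by a Nash equilibrium of extended cheap talk, then $\mu$ is virtually continuous. The converse holds if $n\ge4$.
\end{proposition}

\begin{proof}
No deviation from $\mu^*$ can increase $v$. A bet pays at most $1$ and costs every other player $2$. So a coalition with two or more members cannot increase the sum of their utilities, and they cannot all gain. Consider a single player $i$. After any report and any recommendation of positive probability, her posterior on $t_{-i}$ has density at most $1/\delta$ with respect to $q_{-i}$. So her bet has expected value at most $0$. This proves the first claim.

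Suppose that a Nash equilibrium implements $\mu^*$. If we regard each $\theta_i$ as one of $i$'s coins, we get an extended cheap-talk profile on $T$ that implements $\mu$. Its views are $V_i=(\theta_i,W_i)$, where $W_i$ is the original view. We show that it has finite leakage.

Fix $i$, two integers $\theta,\theta'\ge1$, and a Borel set $H$ of pairs $(t_i,W_i)$. Consider the following deviation. When $\theta_i=\theta$, player $i$ talks and chooses $a_i$ as if $\theta_i$ were $\theta'$, and she bets if and only if $(t_i,W_i)\in H$. Since $\theta'$ has positive probability and $\mu^*$ ignores it, the law of $(t,a)$ is unchanged and the other players still do not bet. The gain comes only from $i$'s bet, and it cannot be positive. Hence
\[
\delta\,\E\bigl[\psi_{i,\theta}(t_{-i})\,\one_H(t_i,W_i)\bigm|\theta_i=\theta'\bigr]\le\Pr\bigl[(t_i,W_i)\in H\bigm|\theta_i=\theta'\bigr]\int\psi_{i,\theta}\,dq_{-i}.
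\]
This holds for every $\theta$, so the same inequality holds with the indicator of any Borel subset of $T_{-i}$ in place of $\psi_{i,\theta}$. As $H$ and $\theta'$ are arbitrary, we get
\[
\Law(t_i,V_i,t_{-i})\le\delta^{-1}\,\Law(t_i,V_i)\otimes q_{-i}.
\]
Now disintegrate both sides over $t$, which has law $q_i\otimes q_{-i}$, and compare them on a countable algebra generating the Borel sets of views. This gives $\Law(V_i\mid t)\le\delta^{-1}\Law(V_i\mid t_i)$ for almost every $t$. So the leakage is finite, and $\mu$ is virtually continuous by Theorem~\ref{thm:char}.

Conversely, if $\mu$ is virtually continuous, then so is $\mu^*$, and Theorem~\ref{thm:char} applies with $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Let $t_1,t_2$ be uniform on $[0,1]$, and let the other $T_i$ be singletons. Let $A_3=\{1,2\}$, and let the other $A_i$ be singletons. Set $v(t,a)=t_{a_3}$, so that everyone benefits from the quality of the candidate whom player 3 chooses. Let $\mu$ recommend $a_3=1$ if $t_1\ge t_2$, and $a_3=2$ otherwise. We can take $\delta=1/2$.

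As tests for $i$, take a uniformly dense sequence of continuous functions $T_{-i}\to[0,1]$; these have the required property because $T_{-i}$ is a compact metric space. Add a limit point $\theta_i=\infty$ of probability $0$, at which $i$'s bet pays $0$. The betting game then has compact metric type spaces and continuous utilities.

Each bet changes the sum of the utilities by at most $1-2(n-1)<0$. So the sum is at most $n\max(t_1,t_2)$, with equality only if nobody bets and player 3 chooses a best candidate. Ties have probability $0$, so the maximal expected sum is attained precisely by the outcomes that equal $\mu^*$ almost everywhere. By Example~\ref{ex:compare}, $\mu$ is not virtually continuous. Both claims now follow from Proposition~\ref{prop:bets}.
\end{proof}

\section{Approximate implementation}\label{sec:approx}

We now prove Theorem~\ref{thm:approx}. The difficulty is that different lies can induce uncountably many mutually singular laws on reports, and one finite mediator must deter them all. We use distributional strategies \cite{MW} and a minimax argument of the kind used by Hart and Schmeidler \cite{HS}.

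Identify each $T_i$ with a Borel subset of $\C$. Extend $\mu$ to $\C^n$ by treating a report that is not a type as some fixed type; this creates no new deviations. Let $\mathcal{M}$ be the convex set of mediators on $\C^n$ that depend on finitely many bits.

Since $A$ is finite, a deviating coalition $K$ may as well choose its report $r_K$ and a map $\varphi:A_K\to A_K$ at the outset, and later apply $\varphi$ to the recommendations. So a deviation is described by a joint law $\pi$ of $(t_K,r_K,\varphi)$ whose first marginal is $q_K$. These laws form a convex set $\Pi_K$ that is compact in the weak topology. For a mediator $\kappa$, let $G_i(\kappa,\pi)$ be the gain of $i\in K$ from the deviation $\pi$. It is affine in each argument.

If $\kappa\in\mathcal{M}$, then $G_i(\kappa,\cdot)$ is also continuous. Indeed, up to a constant, it is the $\pi$-integral of a finite sum of terms $h(t_K)\one[(r_K,\varphi)\in D]$, with $h$ bounded and Borel and $D$ clopen. Approximating each $h$ in $L^1(q_K)$ by a continuous function changes the integral by an amount that is small uniformly in $\pi$.

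We next express the equilibrium condition by a finite list $\mathcal{L}$ of pairs $(K,\beta)$, where $\beta$ is a probability vector on $K$, such that
\[
\sum_{i\in K}\beta_iG_i(\mu,\pi)\le0\quad\text{for all }\pi\in\Pi_K.
\]
For strong resilience, take all unit vectors, for each nonempty $K$ with $|K|\le k$. For ordinary resilience, the convex set of gain vectors of $K$ is disjoint from the open positive orthant, and a separating hyperplane gives one vector $\beta$ for $K$.

For $\vec\pi=(\pi_{K,\beta})\in\prod_{(K,\beta)\in\mathcal{L}}\Pi_K$, define
\[
F(\kappa,\vec\pi)=\int\|\kappa-\mu\|\,dq+\sum_{(K,\beta)\in\mathcal{L}}\;\sum_{i\in K}\beta_i\,G_i(\kappa,\pi_{K,\beta}).
\]
Then $F(\mu,\vec\pi)\le0$. Fix $\vec\pi$, and let $Q$ be the sum of $q$ and the laws of the report profiles under the finitely many deviations $\pi_{K,\beta}$. Then $|F(\kappa,\vec\pi)-F(\mu,\vec\pi)|$ is at most a constant times $\int\|\kappa-\mu\|\,dQ$. By martingale convergence, this integral can be made arbitrarily small with $\kappa\in\mathcal{M}$. Hence $\inf_{\kappa\in\mathcal{M}}F(\kappa,\vec\pi)\le0$ for every $\vec\pi$.

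Fan's minimax theorem \cite{Fan} says that the maximum and the infimum can be exchanged if a function is concave and upper semicontinuous in a variable ranging over a compact convex set, and convex in a variable ranging over a convex set. It applies to $F$. So there is a $\kappa\in\mathcal{M}$ with $F(\kappa,\vec\pi)\le\varepsilon/2$ for all $\vec\pi$.

The deviations $\pi_{K,\beta}$ can be chosen separately, and truthful play has gain $0$. Therefore $\int\|\kappa-\mu\|\,dq\le\varepsilon/2$, and every weighted gain in the list is at most $\varepsilon/2$. After rounding the probabilities of $\kappa$ to nearby dyadic rationals, these bounds still hold with $\varepsilon$. So truthful play is a (strongly) $k$-resilient $\varepsilon$-equilibrium for $\kappa$. Finally, $\kappa$ is now a finite functionality, and Proposition~\ref{prop:finite} implements it securely with a bounded number of bits. This completes the proof.

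\section{Conclusion}

In finite games, whether cheap talk can replace every mediator depends only on the number of players. With a continuum of types there is a second condition, which no number of players can remove. For finite action sets, this condition is exactly virtual continuity. Continuous mediators can be replaced exactly even when the actions are infinite, and with finite actions all mediators can be replaced approximately.

Three questions remain. First, for infinite action sets, Theorem~\ref{thm:cont} gives only a sufficient condition, since a real-valued recommendation can itself have infinite leakage. Second, we do not know whether our exact implementations can be made sequentially rational. The paranoid beliefs of Geffner and Halpern \cite{GH} are a natural starting point, but with a continuum of reports even the existence of best responses off the equilibrium path needs an argument. Third, our positive results assume synchrony, and it would be interesting to know whether they extend to asynchronous systems with $n>4k$.

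\appendix

\section{Finite secure computation: a review}\label{sec:app}

A \emph{finite functionality} takes one input from each player, tosses finitely many fair coins, and gives one output to each player, where all inputs and outputs range over finite sets. We use the following known result.

\begin{proposition}\label{prop:finite}
If $n>3k$, there is a number $R=R(n,k)$ such that every finite functionality has an $R$-round protocol over private channels, with finite message sets and the following property. For every $K$ with $|K|\le k$, there is a simulator that does not see the other players' inputs, exchanges messages with $K$ round by round without rewinding, and makes one call to the functionality on behalf of $K$. For all inputs of the other players and every strategy of $K$, the joint law of the messages exchanged with $K$ and the other players' outputs is the same with the protocol as with the simulator.
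\end{proposition}

The protocol is that of \cite{BGW}, whose simulators are given in full in \cite{AL}. Perfect randomizing polynomials \cite{IK} make the number of rounds independent of the functionality; four rounds with broadcast suffice \cite{AKP}. Broadcast can be implemented without error in $k+1$ rounds \cite{PSL}.

\begin{lemma}\label{lem:parallel}
Suppose that countably many such protocols are run in parallel with independent coins. Replacing all of them by their simulators does not change the joint law of the coalition's view and the other players' outputs.
\end{lemma}

\begin{proof}
Fix the inputs of the players outside $K$. From the point of view of $K$, each instance produces a finite sequence of responses, namely the messages addressed to $K$ in each round; we append the other players' outputs as a last response. Apply Proposition~\ref{prop:finite} to a coalition that sends a fixed sequence of messages. It follows that, in a single instance, the conditional law of the next response given any history of positive probability is the same for the protocol and for the simulator.

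Now run all the instances against an arbitrary strategy. The coalition's messages are functions of its own information and the earlier responses. So, by induction on the round, given the whole history, the internal states of the instances are independent, and each has the conditional law determined by its own history. The next responses therefore have as their conditional law the product of the single-instance laws. This product is the same in the two settings. Since there are countably many instances, each with finitely many histories, almost surely no instance reaches a history of probability $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Fix a field of characteristic $2$ with more than $n$ elements, and distinct nonzero points $\alpha_1,\dots,\alpha_n$ in it. A \emph{sharing} of a bit $b$ gives player $i$ the value $f(\alpha_i)$, where $f$ is a polynomial of degree at most $k$ with $f(0)=b$. It is \emph{fresh} if $f$ is uniform subject to these conditions. Any $k$ shares of a fresh sharing are uniform, whatever $b$ is. Since $n>3k$, a sharing can be recovered even if $k$ of its shares are replaced arbitrarily.

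The players maintain a sharing of every stored bit. For \textsf{load}, each player computes the string and uses each of its bits as her share. For every other instruction, they run countably many finite functionalities in parallel, one for each bit that is stored or opened.
\begin{itemize}
\item For \textsf{input}, the functionality takes a bit from the given player and outputs a fresh sharing of it.
\item For \textsf{random}, it outputs a fresh sharing of a uniform bit.
\item For \textsf{apply}, it takes the shares of the finitely many relevant bits, recovers those bits, and outputs a fresh sharing of the new bit.
\item For \textsf{open}, it takes the shares of a bit, recovers the bit, and gives it to the designated players.
\end{itemize}
The messages of one round in all the instances fit into a single element of $\C$.

By Lemma~\ref{lem:parallel}, we may replace the protocols by their simulators, one instruction at a time. In the resulting execution, the shares that $K$ submits have no effect, and the shares of the other players affect later events only through the bits that they represent. The shares that $K$ receives from the functionalities are uniform and independent of those bits.

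So a strategy against the sealed computer can reproduce this execution. It runs $\tau_K$ against the simulators. During \textsf{input}, \textsf{random}, and \textsf{apply}, it answers their calls with uniform shares. If a member of $K$ is supplying an input, it collects the bits that the simulators submit and passes the resulting string to the computer at the end of the $R$ rounds. During \textsf{open}, it first obtains the string, if $K$ is entitled to it, and answers the calls with its bits.

Finally, suppose that $\tau_K$ is obedient. Then, in the real execution, the other players' shares determine the prescribed input bits of $K$. By equality of the joint laws, the simulators submit those same bits almost surely. So the simulating strategy is obedient.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGH} I. Abraham, D. Dolev, R. Gonen, and J. Y. Halpern. Distributed computing meets game theory: robust mechanisms for rational secret sharing and multiparty computation. In \emph{PODC}, 2006.

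\bibitem{ADH} I. Abraham, D. Dolev, and J. Y. Halpern. Lower bounds on implementing robust and resilient mediators. In \emph{TCC}, 2008. arXiv:0704.3646.

\bibitem{Irr} Achieving irrational correlated equilibria without mediator. Preprint, arXiv:2508.01841, 2025.

\bibitem{AKP} B. Applebaum, E. Kachlon, and A. Patra. The round complexity of perfect MPC with active security and optimal resiliency. In \emph{FOCS}, 2020.

\bibitem{AL} G. Asharov and Y. Lindell. A full proof of the BGW protocol for perfectly secure multiparty computation. \emph{J. Cryptology} 30, 2017.

\bibitem{Barany} I. B\'ar\'any. Fair distribution protocols or how the players replace fortune. \emph{Math. Oper. Res.} 17, 1992.

\bibitem{BGW} M. Ben-Or, S. Goldwasser, and A. Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. In \emph{STOC}, 1988.

\bibitem{CGK} B. Chor, M. Ger\'eb-Graus, and E. Kushilevitz. Private computations over the integers. \emph{SIAM J. Comput.} 24, 1995.

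\bibitem{CK} B. Chor and E. Kushilevitz. Secret sharing over infinite domains. \emph{J. Cryptology} 6, 1993.

\bibitem{DN} I. Damg{\aa}rd and J. B. Nielsen. Universally composable efficient multiparty computation from threshold homomorphic encryption. In \emph{CRYPTO}, 2003.

\bibitem{DC} A. Dibert and L. Csirmaz. Infinite secret sharing -- examples. arXiv:1310.7418.

\bibitem{Fan} K. Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. USA} 39, 1953.

\bibitem{Forges} F. Forges. Universal mechanisms. \emph{Econometrica} 58, 1990.

\bibitem{GH} I. Geffner and J. Y. Halpern. Communication games, sequential equilibrium, and mediators. arXiv:2309.14618, 2023.

\bibitem{Gerardi} D. Gerardi. Unmediated communication in games with complete and incomplete information. \emph{J. Econom. Theory} 114, 2004.

\bibitem{HS} S. Hart and D. Schmeidler. Existence of correlated equilibria. \emph{Math. Oper. Res.} 14, 1989.

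\bibitem{IK} Y. Ishai and E. Kushilevitz. Perfect constant-round secure computation via perfect randomizing polynomials. In \emph{ICALP}, 2002.

\bibitem{IWK} I. Issa, A. B. Wagner, and S. Kamath. An operational approach to information leakage. \emph{IEEE Trans. Inform. Theory} 66, 2020.

\bibitem{KO} M. S. Keane and G. L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} 4, 1994.

\bibitem{Kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KW} G. S. Kopp and J. D. Wiltshire-Gordon. Robust coin flipping. arXiv:1009.4188.

\bibitem{MW} P. R. Milgrom and R. J. Weber. Distributional strategies for games with incomplete information. \emph{Math. Oper. Res.} 10, 1985.

\bibitem{PSL} M. Pease, R. Shostak, and L. Lamport. Reaching agreement in the presence of faults. \emph{J. ACM} 27, 1980.

\bibitem{RG} C.-H. Rhee and P. W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.} 63, 2015.

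\bibitem{VZP} A. M. Vershik, P. B. Zatitskiy, and F. V. Petrov. Virtual continuity of measurable functions and its applications. \emph{Russian Math. Surveys} 69, 2014. arXiv:1410.0898.

\bibitem{VF} P. Vida and F. Forges. Implementation of communication equilibria by correlated cheap talk: the two-player case. \emph{Theoretical Economics} 8, 2013.

\bibitem{Yao} A. C. Yao. Protocols for secure computations. In \emph{FOCS}, 1982.

\end{thebibliography}

\end{document}
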